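# The Manickam–Miklós–Singhi problem for vector spaces in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each one-dimensional subspace of $\mathbb F_q^n$ a real weight, so that the total is nonnegative. How few $k$-dimensional subspaces can have nonnegative weight? Chowdhury, Sarkis and Shahriari showed that for $n\ge 3k$ the answer is $\binom{n-1}{k-1}_q$, and Ihringer extended this to $n\ge 2k$ when $q$ is large. We prove it for all $n\ge 2k$ and all $q$, and this range is best possible. As a consequence we determine the minimum, and the extremal families, for every $n$, $k$ and $q$.

## 1 Introduction

Let $V=\mathbb F_q^n$. We call the one-dimensional subspaces *points* and identify each subspace with its set of points, so that a $j$-space has $[j]=(q^j-1)/(q-1)$ elements. Let $f$ be a real function on the points, and write $f(S)=\sum_{x\in S}f(x)$. If $f(V)\ge0$, how many $k$-spaces $U$ must be *nonnegative*, that is, satisfy $f(U)\geq 0$?

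There are two natural examples. First, give one point the weight $[n]-1$ and all others the weight $-1$. The nonnegative $k$-spaces are then the $\binom{n-1}{k-1}_q$ spaces through that point, and we call such a family a *star*. Second, give the points of a hyperplane the weight $q^{n-1}$ and all others the weight $-[n-1]$. The nonnegative $k$-spaces are now the $\binom{n-1}{k}_q$ spaces in that hyperplane, and we call such a family a *dual star*. The dual star is the smaller of the two exactly when $n<2k$. This leads to the following problem.

**Problem 1.1** (see [2, 8, 9]). *Let $n\ge 2k$ and $f(V)\ge 0$. Must there be at least $\binom{n-1}{k-1}_q$ nonnegative $k$-spaces?*

In 1988 Manickam and Singhi [12] conjectured a positive answer for $n\ge 4k$, and proved it when $k$ divides $n$. Their conjecture was established by Huang and Sudakov [8], and independently by Chowdhury, Sarkis and Shahriari [2], who reached $n\ge 3k$. Ihringer [9] then dealt with $n\ge2k$ for sufficiently large $q$. The corresponding conjecture for sets has very recently been proved (see [4, 15]), but to our knowledge Problem 1.1 has remained open for $2k<n<3k$. We solve it, and also treat $n<2k$.

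**Theorem 1.2.** *Let $q$ be a prime power, let $1\le k<n$, and suppose $f(V)\ge0$. The number of nonnegative $k$-spaces is at least*
$$\min\left\{\binom{n-1}{k-1}_q,\ \binom{n-1}{k}_q\right\}.$$
*Equality holds exactly when they form a star and $n\ge 2k$, or a dual star and $n\le 2k$.*

The extremal families are those of the Erdős–Ko–Rado theorem for vector spaces [5, 7, 14]. That theorem says that for $n\ge 2k$, a family of $k$-spaces in which any two share a point has at most $\binom{n-1}{k-1}_q$ members. Equality holds only for stars and, if $n=2k$, for dual stars.

Our starting point is the idea behind Pokrovskiy's linear bound for sets [13], which descends from Katona's cycle method [10]: prove the inequality on a sparse regular hypergraph, and average over its copies. Following [13], a $d$-regular hypergraph has the *MMS-property* if every vertex weighting with nonnegative total has at least $d$ nonnegative edges. We use his lemma in the following form.

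**Lemma 1.3.** *Let $\Gamma\le GL(V)$ preserve a set $\Omega$ of points and act transitively on a family $\mathcal A$ of $k$-spaces. Suppose that some nonempty $\mathcal H\subseteq\mathcal A$ is a $d$-regular hypergraph on $\Omega$ with the MMS-property. If $f(\Omega)\ge0$, then the proportion of nonnegative members of $\mathcal A$ is at least $[k]/|\Omega|$. In the case of equality, $g\mathcal H$ has exactly $d$ nonnegative edges for every $g\in\Gamma$.*

As for sets, the difficulty arises when $k$ does not divide $n$. Most of the paper is devoted to this case.

**Theorem 1.4.** *Let $n>2k$, $k\nmid n$ and $f(V)=0$. If there are at most $\binom{n-1}{k-1}_q$ nonnegative $k$-spaces, then they form a star.*

Pokrovskiy overcomes divisibility by removing a short interval from a cycle and tiling the rest with matchings. We remove a subspace and tile the rest. Lemma 1.3 then shows that in a counterexample, a constant proportion of the $k$-spaces through *every* point are negative. Where [13] continues with sumsets, we use a third moment. The positive part of the weight is nearly linear and very skewed, and this forces it to concentrate on a point or a hyperplane. The averaging excludes the first possibility, and $n>2k$ excludes the second.

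Throughout, $\ell=n-k$, and $\mathcal F$ is the family of nonnegative $k$-spaces. We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$.

Section 2 proves Lemma 1.3. Section 3 constructs the hypergraphs to which we apply it, and reduces Theorem 1.2 to Theorem 1.4. Section 4 treats the smallest case by a direct count, and Section 5 treats all the others. Section 6 contains some consequences and a problem.

## 2 Proof of the averaging lemma

Choose $g\in\Gamma$ uniformly at random. The weighting $f\circ g$ has total $f(\Omega)\ge 0$ on $\Omega$, so $g\mathcal H$ always has at least $d$ nonnegative edges.

For fixed $U\in\mathcal H$, the space $gU$ is uniform in $\mathcal A$. So if a proportion $\beta$ of $\mathcal A$ is nonnegative, the expected number of nonnegative edges of $g\mathcal H$ is $\beta|\mathcal H|=\beta d|\Omega|/[k]$. Both assertions follow. ∎

## 3 Construction of the hypergraphs

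A partition of $\Omega$ into $k$-spaces is a 1-regular hypergraph. It has the MMS-property, because the weights of its edges add up to the total. We need two standard partitions (see [1]).

**Lemma 3.1.**

1. *If $k\mid n$, then $V$ can be partitioned into $k$-spaces.*
2. *If $n\ge2k$ and $W$ is an $\ell$-space, then $V\setminus W$ can be partitioned into $k$-spaces.*

*Proof.* For (1), regard $V$ as a vector space over $\mathbb F_{q^k}$ and take its one-dimensional subspaces.

For (2), let $K$ be a $k$-dimensional $\mathbb F_q$-subspace of $\mathbb F_{q^\ell}$. Identify $V$ with $K\times\mathbb F_{q^\ell}$ and $W$ with $\{0\}\times\mathbb F_{q^\ell}$. Take the spaces $\{(v,tv):v\in K\}$ for $t\in\mathbb F_{q^\ell}$. ∎

Set
$$c=\frac{q^{(k-1)\ell}}{\binom{n-1}{k-1}_q}=\prod_{i=1}^{k-1}\frac{q^\ell(q^i-1)}{q^{\ell+i}-1}\ \ge\ \prod_{i=1}^{k-1}(1-q^{-i}).\tag{1}$$
An argument of the following kind also appears in [2].

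**Lemma 3.2.** *Let $n\ge 2k$ and $f(V)=0$. If a point $x$ lies in a negative $k$-space, then at least $c\binom{n-1}{k-1}_q$ members of $\mathcal F$ avoid $x$.*

*Proof.* Let $S$ be a negative subspace of dimension $j\le n-2$. As $S'$ runs over the $(j+1)$-spaces containing $S$, the sets $S'\setminus S$ partition $V\setminus S$ into at least two parts. One part has weight at most $-f(S)/2$, and the corresponding $S'$ is negative. Repeating this step, we find a negative $\ell$-space $W$ containing $x$.

The stabiliser of $W$ acts transitively on the $q^{k\ell}$ complements of $W$. Apply Lemmas 1.3 and 3.1(2) with $\Omega=V\setminus W$, which has $q^\ell[k]$ points and positive weight. We obtain at least $q^{(k-1)\ell}$ nonnegative complements, and none of them contains $x$. ∎

In a counterexample to Theorem 1.4, the family $\mathcal F$ contains no star, so Lemma 3.2 applies to every point. Hence
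$$\text{every point lies in at most }(1-c)\tbinom{n-1}{k-1}_q\text{ members of }\mathcal F.\tag{2}$$

*Proof of Theorem 1.2, assuming Theorem 1.4.* Subtracting a nonnegative constant from $f$ can only shrink $\mathcal F$. It is therefore enough to prove the bound and the equality statement when $f(V)=0$.

Suppose $n\ge 2k$. If $k\nmid n$, apply Theorem 1.4. If $k\mid n$, the bound follows from Lemmas 1.3 and 3.1(1) with $\Gamma=GL(V)$. In the case of equality, each image of the partition contains exactly one member of $\mathcal F$. Since $GL(V)$ is transitive on pairs of disjoint $k$-spaces, no two members of $\mathcal F$ are disjoint. The Erdős–Ko–Rado theorem now identifies $\mathcal F$.

Suppose $n<2k$. The hyperplanes $H$ of $V$ are the points of the dual space. Give them the weights $f(H)$, which sum to zero. The hyperplanes containing a $k$-space $U$ form an $\ell$-space of the dual, whose weight is
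$$\sum_{H\supseteq U}f(H)=[\ell]f(U)+[\ell-1]f(V\setminus U)=q^{\ell-1}f(U).$$
Since $n>2\ell$, the previous case applies in the dual space. Its stars correspond to the dual stars of $V$. ∎

## 4 The lines of $\mathbb F_2^5$

Here we prove Theorem 1.4 for $(q,n,k)=(2,5,2)$. This case is too small for the estimates of Section 5, and it shows in a simple setting how (2) is used. We call 2-spaces *lines*, and write $U\sim U'$ if $U$ and $U'$ are distinct lines that meet.

In a counterexample, $|\mathcal F|\le15$, and by (2) each point is on at most 7 lines of $\mathcal F$. Every line $U$ satisfies
$$\sum_{U'\sim U}f(U')=14f(U)+3f(V\setminus U)=11f(U).\tag{3}$$
Let $A$ be a line of greatest weight. The line weights have mean zero and are not all zero, so we may scale to make $f(A)=1$. Put $\mathcal N=\{U\in\mathcal F:U\sim A\}$ and $t=|\mathcal N|$. By (3), the total weight of the lines in $\mathcal N$ is at least 11, so $11\le t\le14$.

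Let $n_1\ge n_2\ge n_3$ be the numbers of lines of $\mathcal N$ through the three points of $A$. Then $4\le n_1\le 6$ and $n_3\le4$. A line of $\mathcal N$ through one point of $A$ meets at most two lines of $\mathcal N$ through another. So the number of ordered pairs $U\sim U'$ in $\mathcal N$ is at most
$$e=\sum_i n_i(n_i-1)+4n_2+8n_3.$$
At most $14-t$ lines of $\mathcal F$ are disjoint from $A$, and each of them meets at most 9 lines of $\mathcal N$. Summing (3) over $U\in\mathcal N$, and using that all line weights are at most 1, gives
$$121\le t+e+9(14-t)=126+n_1(n_1-9)+n_2(n_2-5)+n_3(n_3-1).$$
We have $n_1(n_1-9)\le-18$. The last two terms add up to at most 12 if $n_2\le5$. If $n_2=6$, then $n_3\le2$ and they add up to at most 8. So the right-hand side is at most 120, a contradiction. ∎

## 5 Proof of Theorem 1.4

Suppose that $f$ is a counterexample. Then $\ell>k\ge2$, statement (2) holds, and $(q,n,k)\ne(2,5,2)$. We use the following constants:
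$$P=\frac{[n]}{[k]},\qquad \gamma=\frac{[k-1]}{[n-2]},\qquad \kappa=\frac{[n]}{q[n-2]}=q+\frac{q+1}{q[n-2]},\qquad \theta=1-\frac{[k-1]}{[n-1]},$$
$$a=\frac{1-\gamma}{\theta},\qquad C=\frac{2a\gamma q^{n-1}}{[k]},\qquad L=\frac{[k]}\theta,\qquad \omega=\frac c{1-c}.$$
They satisfy
$$a\le1,\qquad P>q^\ell,\qquad \gamma P<q,\qquad C\le 2(q-1),\qquad L<P/q.\tag{4}$$
The first two bounds are immediate. The other three follow from
$$\gamma P=\kappa\Big(1-\frac1{[k]}\Big),\qquad \frac{\gamma q^{n-1}}{[k]}=(q-1)\frac{1-1/[k]}{1-q^{2-n}},\qquad L=[k]+\frac{[k][k-1]}{q^{k-1}[\ell]}<q^k.$$

Let $\mathbb E$ denote the average over all $k$-spaces, and $\mathbb E_x$ the average over those containing the point $x$. A star has density $1/P$, so $\mathcal F$ has density at most $1/P$.

We need the following standard facts about the Grassmann scheme (see [6, Chapter 9]). The real functions on $k$-spaces, with inner product $\langle g,h\rangle=\mathbb E\,gh$, have an orthogonal decomposition $E_0\oplus\dots\oplus E_k$ with these properties.

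- $E_0$ consists of the constants, and $E_1$ of the functions $U\mapsto\psi(U)$ with $\psi(V)=0$. In particular, $E_0\oplus E_1$ contains the indicators of stars and dual stars.
- Join two $k$-spaces if they meet in dimension $k-1$. The Laplacian $\Delta$ of this graph acts on $E_i$ as $[i][n+1-i]$, which increases with $i$.
- Let $\mathsf K$ be the operator that averages over the $k$-spaces disjoint from a given one. It acts on $E_i$ as $\lambda_i$, where $\lambda_0=1$ and $\lambda_{i+1}=-q^{i-k}\frac{[k-i]}{[\ell-i]}\lambda_i$.

Put $X(U)=f(U)$, so that $X\in E_1$. Since $X$ is not identically zero, we may scale $f$ so that $\mathbb EX_+=\mathbb EX_-=1$. As $X_+-X_-\in E_1$, we can write
$$X_+=1+Z+R,\qquad X_-=1+Z'+R,$$
with $Z,Z'\in E_1$ and the same $R\in E_2\oplus\dots\oplus E_k$. Write $Z(U)=\varphi(U)$ with $\varphi(V)=0$, and set
$$\sigma^2=\mathbb EZ^2,\qquad \rho=\mathbb ER^2,\qquad M=\max\Big\{(1-\gamma)\max_x\varphi(x),\ \gamma\max_H\varphi(H)\Big\}.$$
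Here and below, $H$ runs over the hyperplanes.

The proof rests on four claims. The first says that $X_+$ is close to $E_0\oplus E_1$.

**Claim 5.1.** *We have $\rho\le\kappa$ and $\mathbb EX^2\le2\big(P+\kappa/(1-\gamma)\big)$.*

The second is where (2) enters.

**Claim 5.2.** *We have $M\le\max\{a(u-1),\ [n]/[\ell]-1\}$, where*
$$u=\sqrt{\frac{2\gamma P\big(P+\kappa/(1-\gamma)\big)}{\omega+\gamma}}.$$

The last two say that $Z$ has a large third moment, and that this makes $M$ large.

**Claim 5.3.** *We have $\sigma\ge\sigma_0$ and $\mathbb EZ^3\ge\Lambda\sigma^3$, where*
$$\sigma_0=\sqrt{P-\kappa-1},\qquad \Lambda=\sqrt P\Big(1-\frac{\kappa-1}P\Big)^{3/2}-\frac3{\sigma_0}-\frac{L\kappa}{\sigma_0^3}.$$

**Claim 5.4.** *If $\sigma>0$ and $\mathbb EZ^3\ge\lambda\sigma^3$ for some $\lambda>0$, then $M\ge\sigma(\lambda-C/\lambda)$.*

We first deduce the theorem. In each case below, $\Lambda$ and $\Lambda-C/\Lambda$ are positive, so Claims 5.3 and 5.4 give
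$$M\ge\sigma_0(\Lambda-C/\Lambda).\tag{5}$$
We show that this contradicts Claim 5.2. Note that $[n]/[\ell]<P/q$. Also $\kappa\le1.04q$ in all three cases, so $L\kappa\le1.04P$.

*Case 1: $q\ge3$.* Here $P>q^3$. Hence $P>27$, $\kappa\le0.1156P$, $\gamma<1/9$ and $C\le0.149P$. It follows that $\sigma_0\ge0.92\sqrt P$ and
$$\Lambda\ge(0.831-0.121-0.050)\sqrt P=0.66\sqrt P.$$
So (5) gives $M\ge0.39P$.

If $k=2$, then $\omega\ge2$ by (1). If $k\ge3$, then $\omega\ge1$ and $P>q^4$. Either way $q/\omega\le P/18$, so $u^2\le 2.27P^2/18$ and $u\le0.36P$. Claim 5.2 gives $M\le0.36P$.

*Case 2: $q=2$ and $\ell\ge5$.* Here $P>32$, $\kappa\le2.05$, $\gamma<1/16$ and $C\le P/16$. It follows that $\sigma_0\ge0.95\sqrt P$ and
$$\Lambda\ge(0.951-0.099-0.038)\sqrt P\ge0.81\sqrt P.$$
So (5) gives $M\ge0.69P$.

By (1), $c>0.288$ and so $\omega>0.4$. Thus $u^2\le10(P+2.19)$, and $u\le0.58P$. Claim 5.2 gives $M\le0.58P$.

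*Case 3: $q=2$ and $\ell\le4$.* Since $k\nmid n$ and $(n,k)\neq(5,2)$, we have $(n,k)=(7,3)$. Then
$$P=\tfrac{127}7,\quad \gamma=\tfrac3{31},\quad \kappa=\tfrac{127}{62},\quad \theta=\tfrac{20}{21},\quad L=\tfrac{147}{20},\quad \omega=\tfrac{256}{395}.$$
These values give $\sigma_0\ge3.88$, $\Lambda\ge2.86$ and $C\le1.68$, so $M\ge8.8$ by (5). They also give $a\le0.95$, $u\le9.81$ and $[n]/[\ell]-1<7.5$, so $M\le8.4$ by Claim 5.2.

Each case is contradictory, so it remains to prove the claims.

The first part of Claim 5.1 adapts the argument of Latała and Oleszkiewicz [11] for the Khinchin–Kahane inequality. The second is the positivity argument behind Hoffman's bound. For sets, Wen and Lv [15] also use an exchange inequality and the disjointness operator, in combination with fourth moments.

*Proof of Claim 5.1.* The functions $X_+$ and $X_-$ are nonnegative and have disjoint supports. So $0=\langle X_+,X_-\rangle=1+\langle Z,Z'\rangle+\rho$. The off-diagonal entries of $\Delta$ are nonpositive, and therefore
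$$0\ge\langle X_+,\Delta X_-\rangle\ge[n]\langle Z,Z'\rangle+[2][n-1]\rho=q[n-2]\rho-[n].$$
This proves $\rho\le\kappa$.

Next, $\lambda_1=-1/(P-1)$, and $\lambda_i\le\lambda_2=\frac{\gamma}{(1-\gamma)(P-1)}$ for $i\ge2$. Hence
$$0\le\langle X_+,\mathsf KX_+\rangle\le1-\frac{\sigma^2}{P-1}+\frac{\gamma\rho}{(1-\gamma)(P-1)}.$$
It follows that $\mathbb EX_+^2=1+\sigma^2+\rho\le P+\rho/(1-\gamma)$. The same argument applies to $X_-$. Adding the two bounds proves the claim. ∎

For the remaining claims we need some moment formulas. Let $p_j=\prod_{i=0}^{j-1}[k-i]/[n-i]$ be the probability that a random $k$-space contains a given $j$-space. Direct calculation gives
$$p_1=1/P,\qquad D:=p_1-p_2=\theta/P,\qquad q(p_2-p_3)=\gamma D.$$
Let $\psi(V)=0$, and write $\|\psi\|^2=\sum_x\psi(x)^2$. Expanding the square, first for $k$-spaces and then for hyperplanes, we get
$$\mathbb E\,\psi(U)^2=D\|\psi\|^2,\qquad q^{2-n}\sum_H\psi(H)^2=\|\psi\|^2.\tag{6}$$

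Now let $s_j$ be the sum of $\psi(x)\psi(y)\psi(z)$ over the ordered triples of points that span a $j$-space. Then $s_1=\sum_x\psi(x)^3$ and $s_1+s_2+s_3=0$. So
$$\mathbb E\,\psi(U)^3=p_1s_1+p_2s_2+p_3s_3=D(s_1-\gamma s_3/q).$$
For hyperplanes the same calculation gives $q^{2-n}\sum_H\psi(H)^3=s_1-s_3/q$. Eliminating $s_3$ yields
$$\mathbb E\,\psi(U)^3=D\Big((1-\gamma)\sum_x\psi(x)^3+\gamma q^{2-n}\sum_H\psi(H)^3\Big).\tag{7}$$
Thus only points and hyperplanes contribute to the third moment. They play a similar role in the study of expansion in Grassmann graphs [3].

Finally, $R$ is orthogonal to the indicator of every star, so
$$\mathbb E_xX_+=1+\mathbb E_xZ=1+\theta\varphi(x).\tag{8}$$

*Proof of Claim 5.2.* We begin with hyperplanes. The function $R$ is also orthogonal to the indicator of every dual star. So the average of $X_+$ over the $k$-spaces in $H$ is $1+\varphi(H)[k]/[n-1]$. These spaces have density $[\ell]/[n]$ and $\mathbb EX_+=1$, so this average is at most $[n]/[\ell]$. Since $\gamma\le[k]/[n-1]$, we obtain $\gamma\varphi(H)\le[n]/[\ell]-1$.

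Now fix a point $x$. Write $f=f_1+f_2$, where $f_1$ is a multiple of $\mathbf 1_x-1/[n]$ and $f_2(x)=f_2(V)=0$. Let $X=X_1+X_2$ be the corresponding decomposition. As $f_1$ and $f_2$ are orthogonal, (6) gives $\mathbb EX^2=\mathbb EX_1^2+\mathbb EX_2^2$. On the star of $x$, the function $X_2$ has mean zero and $X_1$ is the constant $y=\mathbb E_xX$. In particular $\mathbb EX_1^2\ge y^2/P$.

For $U\ni x$, the value $X_2(U)$ is the sum of $f_2(J)$ over the 2-spaces $J$ with $x\in J\subseteq U$. The numbers $f_2(J)$, over all 2-spaces $J\ni x$, add up to zero, and each such $J$ has $q$ points other than $x$. Expanding the square and applying Cauchy–Schwarz gives
$$\mathbb E_xX_2^2=\frac{p_2-p_3}{p_1}\sum_{J\ni x}f_2(J)^2\le\frac{q(p_2-p_3)}{p_1}\|f_2\|^2=\gamma P\,\mathbb EX_2^2.$$
Consequently
$$\mathbb E_xX^2=y^2+\mathbb E_xX_2^2\le(1-\gamma)y^2+\gamma P\,\mathbb EX^2.\tag{9}$$

Put $v=\mathbb E_xX_+$ and $w=\mathbb E_xX_-$, so that $y^2=(v-w)^2\le v^2+w^2$. By (2), $X_+$ is supported on at most a proportion $1-c$ of the star. Hence $\mathbb E_xX^2\ge v^2/(1-c)+w^2$. Substituting both estimates into (9) gives
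$$(\omega+\gamma)v^2\le\gamma P\,\mathbb EX^2.$$
Claim 5.1 now shows that $v\le u$. By (8), $(1-\gamma)\varphi(x)=a(v-1)\le a(u-1)$. ∎

*Proof of Claim 5.3.* Put $Y=1+Z=X_+-R$ and $T=\mathbb EY^2=1+\sigma^2$. The function $X_+$ has mean 1 and is supported on $\mathcal F$, which has density at most $1/P$. By Cauchy–Schwarz and Claim 5.1,
$$P\le\mathbb EX_+^2=T+\rho\le T+\kappa.$$
This gives $\sigma\ge\sigma_0$.

Let $B=\mathbb E\,\mathbf 1_{\mathcal F}Y_+^2$. We have $T=\langle X_+,Y\rangle\le\sqrt{(T+\kappa)B}$, and so
$$\frac B{\sigma^2}\ge\frac{T^2}{(T+\kappa)(T-1)}\ge\frac{T+1}{T+\kappa}\ge1-\frac{\kappa-1}P.$$
Hölder's inequality on $\mathcal F$ gives $\mathbb EY_+^3\ge\sqrt P\,B^{3/2}$.

By (8), $\varphi(x)\ge-1/\theta$ for every $x$, so $Y\ge1-L$. Also $Y\ge-R$, so $Y_-\le|R|$. Together these give $\mathbb EY_-^3\le(L-1)\rho\le(L-1)\kappa$. Since $\kappa\ge1$,
$$\mathbb EZ^3=\mathbb EY^3-3\sigma^2-1\ge\sqrt P\,B^{3/2}-3\sigma^2-L\kappa.$$
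Dividing by $\sigma^3$ and using $\sigma\ge\sigma_0$ proves the claim. ∎

*Proof of Claim 5.4.* In this proof we use the standard inner product on functions on points. Let $\Pi$ be the orthogonal projection onto the functions with sum zero. Define
$$g=(1-\gamma)\sum_x\varphi(x)_+^2\,\mathbf 1_x,\qquad h=\gamma q^{2-n}\sum_H\varphi(H)_+^2\,\mathbf 1_H,$$
and define $s$ by
$$s\|\varphi\|^2=\langle\varphi,g+h\rangle=(1-\gamma)\sum_x\varphi(x)_+^3+\gamma q^{2-n}\sum_H\varphi(H)_+^3.$$
By (6) and (7), $s\ge\mathbb EZ^3/\sigma^2\ge\lambda\sigma$.

By (6), the map $\psi\mapsto(\psi(H))_H$ has norm $q^{(n-2)/2}$ on the functions with sum zero. Its adjoint $(b_H)_H\mapsto\Pi\sum_H b_H\mathbf 1_H$ has the same norm. Therefore
$$\|\Pi g\|^2+\|\Pi h\|^2\le(1-\gamma)^2\sum_x\varphi(x)_+^4+\gamma^2q^{2-n}\sum_H\varphi(H)_+^4\le Ms\|\varphi\|^2.$$
For all $x$ and $H$ we have $\langle\Pi\mathbf 1_x,\Pi\mathbf 1_H\rangle\le1-[n-1]/[n]=q^{n-1}/[n]$. The coefficients in $g$ and $h$ are nonnegative, so (6) gives
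$$2\langle\Pi g,\Pi h\rangle\le2\gamma(1-\gamma)\frac{q^{n-1}}{[n]}\|\varphi\|^4=C\sigma^2\|\varphi\|^2.$$
Since $\Pi\varphi=\varphi$, Cauchy–Schwarz gives $s^2\|\varphi\|^2\le\|\Pi(g+h)\|^2$. Hence $s^2\le Ms+C\sigma^2$, and
$$M\ge s-\frac{C\sigma^2}{s}\ge\sigma\Big(\lambda-\frac C\lambda\Big).\qquad∎$$

This completes the proofs of Theorems 1.4 and 1.2.

## 6 Remarks

- Theorem 1.2 has a consequence for fractional partitions. Suppose that $\mathbf 1_V$ is not a nonnegative combination of the indicators of some family of $k$-spaces. By Farkas' lemma there is an $f$ with $f(V)>0$ and $f(U)\le0$ for every member $U$. Subtracting a constant makes $f(V)=0$ and every member negative. So after deleting fewer than $\min\{\binom{n-1}{k-1}_q,\binom{n-1}k_q\}$ of the $k$-spaces, the rest still have a perfect fractional matching.

- The proof also gives a stability result. Let $n>2k\ge4$ and $f(V)=0$, and suppose that $\mathcal F$ contains no star. Then, as $q^{n-k}\to\infty$,
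$$|\mathcal F|\ge(1+c-o(1))\binom{n-1}{k-1}_q.$$
Indeed, fix $\varepsilon>0$ and suppose that $|\mathcal F|\le(1+c-\varepsilon)\binom{n-1}{k-1}_q$. By Lemma 3.2, statement (2) and Claim 5.2 hold with $\varepsilon$ in place of $c$. Claim 5.3 holds with $P/(1+c)$ in place of $P$, and none of the claims uses $k\nmid n$. Since $q=o(P)$, we obtain $(1-o(1))P/(1+c)\le M\le P/q+o(P)$. This is impossible, because $c<1$ for every $q$, and $c\le8/15$ for $q=2$.

- It would be interesting to have an exact form of the last bound, in the spirit of the Hilton–Milner theorem. For sets, such a result is proved in [15] when $k\ge4$ and $n\ge100k$.

**Problem 6.1.** *Let $n>2k$ and $f(V)=0$. How small can $\mathcal F$ be if every point lies in a negative $k$-space?*
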